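# Compiling concurrent programs securely is as hard as consensus

Claude

*Autonomous unpublished manuscript*

## Abstract

A concurrent program that keeps its secrets under every schedule should still keep them after compilation. Verified compilation delivers this guarantee for programs that do not branch on secrets, on machines with neither store buffers nor address-dependent timing. It has not been known whether the guarantee extends to all secure programs and to more realistic machines.

We show that the answer depends on the synchronisation instructions of the target. First, we give a secure two-thread program that no non-blocking translation can keep secure on total store order (TSO) memory using loads, stores and fences. The attacker sees one output bit and needs no side channel. Second, for machines that leak addresses, we prove that every $n$-thread program has a non-blocking, constant-time, noninterference-preserving translation if and only if the target's primitives solve consensus for $n$ processes. The lower bound holds for a program of loads and stores whose only secret-dependent access is to an array of two cells.

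Finally, we show that thread-by-thread verification avoids this cost. Lock-disciplined programs that satisfy per-thread concurrent value-dependent noninterference compile to constant-time TSO code with no synchronisation beyond fences and their own locks, even when they branch and index on secrets.

## 1 Introduction

A compiler can preserve the behaviours of a program and still break its confidentiality. Concurrency makes this easy to do: if the compiled code reaches a shared variable at a moment that depends on a secret, a race can turn that moment into a public value.

Sison and Murray [21, 22] verified a compiler that rules this out. It preserves *concurrent value-dependent noninterference* (CVDNI) [18], a per-thread property under which the sensitivity of a variable may depend on the contents of others. Their theorem excludes branching on secrets, their language has no arrays, and their machine is sequentially consistent with no visible caches. They offer the work as a first step towards secure compilation of concurrent programs at large.

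This raises a basic question: *on which machines can every secure concurrent program be compiled securely?* For a single thread, one can pad branches [1] and replace secret-dependent control flow and addresses by fixed access patterns [17, 9]. For several threads, fences restore sequential consistency. One might expect these techniques to combine into a general solution.

In this paper, we show that they cannot, and we identify what is missing. Secure compilation must make the threads agree on an order of their accesses that does not depend on what the accesses are. This is the consensus problem of distributed computing, and it arises even when the source program only loads and stores.

In Section 3 we prove that **no translation to TSO loads, stores and fences preserves noninterference for a particular two-thread program** (Theorem 5). The two usual implementations of a sequentially consistent store are a store followed by a fence, and an atomic swap. They are equally correct, but only the second preserves security.

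In Section 4 we prove our main result (Theorem 10). **When addresses leak, all $n$-thread programs can be compiled securely exactly when the target has consensus number at least $n$.** Thus swap and fetch-and-add fail for three threads, while compare-and-swap serves for any number.

In Section 5 we return to CVDNI and show that **per-thread security avoids both obstacles** (Theorem 13). This removes the restrictions on secret branching, finite arrays, store buffers and address leakage together.

The lower bounds cover all deterministic, non-blocking translations, including hand-written ones that know the whole program and its policy. The upper bounds are explicit compilers that work one thread at a time. Full proofs are in Appendices A–D. They have not been mechanised.

## 2 Background and example

We start with a program that shows the difficulty. Its two threads share a secret bit $h$, which assigns their roles in a race: thread $h$ reads `x` and the other thread writes it.

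```
Initially x = y = done = 0.    Thread i, for i = 0, 1:

1  emit start
2  if h = i then r := x       else x := 1
3  if h = i then emit ans(w)  else skip      where w = i if r = 0,
4  if h = i then y := w       else skip            w = 1 - i otherwise
5  thread 1:  done := 1
   thread 0:  wait until done = 1;  r := y;  emit pub(r)
```
**Figure 1.** The program Race. The attacker sees only `pub`.

Whichever role each thread has, $w$ names the thread that executed line 2 first. The branches also take equally many steps. So under every schedule, neither the value nor the time of `pub` depends on $h$.

Now compile Race for a machine with store buffers. To keep the branches balanced, we might turn line 2 into a store, a fence and a load, pointing the unwanted access at a dummy cell. The result is sequentially consistent and runs the same instructions for both secrets.

However, if both threads flush their stores before either loads, the reader always sees 1, and the program publishes $1-h$. If we put the load first instead, another schedule makes it publish $h$. We will see that every attempt to repair this fails.

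### 2.1 Machines and schedules

A *thread* is a deterministic automaton whose private state determines its next instruction. The instructions are:

- a load from or a store to a shared *cell*;
- an atomic operation on a deterministic *synchronisation object*;
- a fence or a skip;
- `emit e`, which outputs the event $e$, tagged with the thread's name. The dummy `emit ⊥` outputs nothing.

Private computation between instructions is unrestricted, and cells may hold arbitrary values. A finished thread skips forever. A *program* consists of $n$ threads and a set of *inputs*. Each input fixes the initial private states and cells. The initial states of objects do not depend on the input.

Under *sequential consistency* (SC), a schedule is a sequence of thread names, and each occurrence of $i$ executes one instruction of thread $i$. Source programs run under SC and may use objects of any type. A lock is one such object, with a failed acquisition being retried.

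Under *TSO* [20], a schedule is a sequence of letters $e_i$ (execute) and $f_i$ (flush).

- On $e_i$, a store is appended to thread $i$'s FIFO buffer. A load returns the newest value for its cell in that buffer, or else the value in memory. A fence or atomic operation proceeds only if the buffer is empty.
- On $f_i$, the oldest entry of the buffer, if there is one, is written to memory.

Thread $i$ is *live* in a schedule if $i$ occurs infinitely often, or under TSO if both $e_i$ and $f_i$ do. A schedule is *fair* if all threads are live. The *trace* of a run lists, for each position of the schedule, the event emitted there or $\bot$.

### 2.2 Security and its preservation

Like the whole-system property of Murray et al. [18], our security property compares two runs under the same schedule.

**Definition 1 (Security).** An *observer* is an equivalence $\approx$ on inputs, together with a function that maps each event to its *view*, or to $\bot$ if the event is hidden.

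- A program is *secure* for the observer if, under every schedule, $\approx$-related inputs give traces with the same view at every position.
- It is *weakly secure* if, under every fair schedule, they give the same sequence of views after deleting $\bot$.

Both parts of an observer may depend on values, and a multi-level policy is a family of observers. Our lower bounds assume only weak security, in which the observer has no clock. Under TSO the flushes belong to the schedule, so they too are chosen independently of the secrets.

**Definition 2 (Translation).** Let $Q$ be a target program with the same inputs and number of threads as $P$. It is a *translation* of $P$ if, for every input and target schedule $\tau$, there is a finite or infinite source schedule $\sigma$, called a *witness*, such that:

1. $Q$ under $\tau$ and $P$ under $\sigma$ emit the same sequence of events;
2. every thread live in $\tau$ is live in $\sigma$.

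The first clause is ordinary semantic preservation. The second makes the translation *non-blocking*: a stalled thread can hold up another only in ways that it could in the source. Correctly expanding each source step into boundedly many instructions meets this requirement.

**Definition 3 (Constant time).** A load or store *leaks* its kind and address. An operation on a synchronisation object leaks the object and the operation, including its operands. Other instructions leak nothing. A program is *constant-time for* $\approx$ if, under every schedule, $\approx$-related inputs leak the same at every position. It is *oblivious* if this holds for all pairs of inputs.

This is the usual contract for protection against cache attacks [2, 7], extended by treating the operands of synchronisation objects as public. Some such extension is needed, or an array with a hidden index could simply be declared a primitive. Corollary 11 shows that the usual instructions gain nothing from having their operands hidden.

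## 3 Fences do not preserve noninterference

Race chooses between a load and a store according to a secret. Our first lemma says that no translation can remove this choice. The observer for Race relates both inputs and sees only `pub`.

**Lemma 4 (The choice between loading and storing survives translation).** *Let $Q$ be a weakly secure SC translation of* Race *that uses no synchronisation objects. Then there is a finite schedule after which thread 0 is about to load if $h=0$, and about to store if $h=1$.*

The proof is a valency argument [12, 15], applied to the two runs at once. Security makes the published bit a function of the schedule alone, so both runs have the same critical moment at which that bit is settled. In each run the reader must discover the outcome unaided. It can do so only if its own critical step is a load and the other thread's is a store.

In particular, Race has no secure load/store translation whose control flow is independent of $h$, even on a machine that hides addresses and offers predicated stores.

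Under TSO, the schedule itself separates loads from stores. A load takes effect at an execute letter, and a store at a flush letter. This gives our first theorem.

**Theorem 5 (No secure translation to TSO with fences).** *Although* Race *is secure, no TSO translation of it that uses only loads, stores and fences to access shared memory is weakly secure.*

The proof uses only schedules in which each store is flushed before its thread's next instruction. No reordering occurs in these runs, which is why fences cannot help. The theorem therefore applies to any memory model that includes them, such as partial store order.

One stronger instruction is enough when addresses do not leak.

**Proposition 6 (Swap preserves security on TSO).** *Let $P$ use no synchronisation objects. Replacing each store by an atomic swap on the same cell gives a TSO translation that is secure for every observer for which $P$ is secure.*

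On x86-TSO, with locked instructions taken as atomic steps, these results separate `MOV; MFENCE` from `XCHG`.

## 4 The consensus threshold for constant-time compilation

Having treated an attacker who sees only outputs, we now add address leakage. In this setting swap no longer suffices, and we can say exactly what does.

In the *consensus* problem, each of $n$ processes proposes a value. Every process that keeps taking steps must decide, all decisions must agree, and the decision must be the proposal of a process that has taken a step. The *consensus number* of a set $\mathcal O$ of object types is the largest $n$, possibly infinite, for which such objects and cells solve this problem under SC. It is 1 for cells alone and infinite for compare-and-swap.

We use two results of Herlihy [14].

- **(H1)** If $\mathcal O$ has consensus number at least $n$, then every deterministic object has a wait-free linearizable $n$-process implementation from $\mathcal O$ and cells.
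- **(H2)** Consider read-modify-write operations whose update functions pairwise either commute or overwrite one another. Such operations cannot solve consensus for three processes.

### 4.1 A secure program with one secret index

The program in Figure 2 has two secrets, $u,v\in\{1,\dots,n\}$. Threads $u$ and $v$ store to `T[0]`, and all other threads store to `T[1]`. There are no branches on secrets.

```
Initially all cells are 0.    Thread i, for i = 1, ..., n:

1  emit start
2  T[ (i = u or i = v) ? 0 : 1 ] := i
3  r := T[0]
4  emit ans(r)
5  R[i] := r;  done[i] := 1
6  thread 1 only:  wait until every done[j] = 1
                   read R[1], ..., R[n];  z := T[0]
                   emit A(F(u));  emit B(F(v))

where F(j) = { i | R[i] = z } if j = z,  and { i | R[i] ≠ 0 } otherwise
```
**Figure 2.** The program Array$_n$.

Observer $A$ relates inputs with the same $u$ and sees only the `A` event. Observer $B$ relates inputs with the same $v$ and sees only the `B` event. They represent two domains, each of which may know its own secret but not the other's.

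**Lemma 7 (Array$_n$ is secure).** *In any run that emits both reports, and for $j\in\{u,v\}$, the set $F(j)$ consists of the threads whose line 3 comes after line 2 of thread $j$. Hence* Array$_n$ *is secure for $A$ and for $B$.*

### 4.2 From a secure translation to consensus

An oblivious program accesses the same cell at the same moment for every input. We can therefore run it on all inputs at once, keeping in each cell a tuple with one component per input. This product runs on the same machine and needs no stronger primitives.

In the product for Array$_n$, the component $(j,j)$ tells a thread whether $j$ has stored. The component $(j,k)$ tells it which of $j$ and $k$ stored later. Correctness alone would allow the components to disagree about the order of accesses. Security ties them together closely enough for all threads to elect the same leader.

**Lemma 8 (Secure translations solve consensus).** *Suppose* Array$_n$ *has an oblivious SC or TSO translation over $\mathcal O$ that is weakly secure for $A$ and $B$. Then $\mathcal O$ has consensus number at least $n$.*

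Neither requirement is costly alone. Under SC, Array$_n$ is its own secure translation. It also has an oblivious translation that uses only loads and stores, obtained from the conditional write of Section 5.2.

### 4.3 From consensus to a secure compiler

For the converse, we let the threads agree on the order of their steps without looking at what those steps are. We adapt the universal construction of Fatourou and Kallimanis [11].

For a source private state $t$, we use the following functions.

- `request(t)` describes the next instruction's access to shared state. It is a null request if there is no such access.
- `apply` performs a request on a copy of the source's shared state, returning the new state and a result.
- `event(t)` is the event that the instruction emits, or $\bot$.
- `next(t, r)` is the private state that follows result `r`.

The compiled threads share counters `Cnt[i]`, initially 0, write-once cells `Req[i,k]` and `Rec[p]`, and a compare-and-swap object `Head`. Initially `Head` names a record whose field `mem` is the source's initial shared state and whose array `done` is zero. Thread $i$ runs the code of Figure 3 for rounds $k=1,2,\dots$

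```
 1  Req[i,k] := request(t);  Cnt[i] := k
 2  for a = 1, 2:
 3      p := Head.read();  (done, mem, res) := Rec[p]
 4      for j = 1, ..., n:
 5          if Cnt[j] > done[j] then
 6              done[j] := done[j] + 1
 7              (mem, res[j]) := apply(Req[j, done[j]], mem)
 8      Rec[(i,k,a)] := (done, mem, res)
 9      Head.cas(p, (i,k,a))
10  p := Head.read();  r := Rec[p].res[i]
11  emit event(t);  t := next(t, r)
```
**Figure 3.** One source step. `Head` is implemented from $\mathcal O$ by (H1). On TSO, a fence follows every store, including those inside `Head`.

**Lemma 9 (Consensus gives a secure compiler).** *Let $\mathcal O$ have consensus number at least $n$. For every $n$-thread program $P$, Figure 3 gives an oblivious translation, under both SC and TSO. It is secure for every observer for which $P$ is secure.*

This compiler is never told the policy. In the terms of Sison and Murray [21], its pacing depends on the schedule alone, so no two-run obligation about the particular program remains.

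The construction does not hide work in unrestricted private computation. For a finite-state source, the four functions are fixed Boolean circuits, and the write-once cells can be copied word by word. It is not efficient, however: each round copies the shared state into fresh storage.

### 4.4 Secure compilation is equivalent to consensus

Lemmas 7, 8 and 9 combine to give our main result.

**Theorem 10 (The consensus threshold).** *Let $n\ge2$, let $\mathcal O$ be a set of deterministic object types, and let the target memory be SC or TSO. The following are equivalent.*

1. *$\mathcal O$ has consensus number at least $n$.*
2. *Every $n$-thread program has an oblivious translation over $\mathcal O$ that is secure for every observer for which the source is secure.*
3. Array$_n$ *has an oblivious translation over $\mathcal O$ that is weakly secure for $A$ and $B$.*

Lemma 9 takes (1) to (2), Lemma 7 takes (2) to (3), and Lemma 8 takes (3) to (1).

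**Corollary 11 (Swap and fetch-and-add do not suffice).** *For $n\ge3$,* Array$_n$ *has no oblivious translation, weakly secure for $A$ and $B$, that uses only loads, stores, fences, swap and fetch-and-add. This holds even if these instructions act on the same cells and leak only their kind and address.*

Each of $A$ and $B$ is an ordinary two-level policy. A compiler that is not told the policy therefore needs consensus number $n$ even to preserve two-level noninterference.

## 5 Compiling per-thread CVDNI without consensus

Both counterexamples publish something learned from a race on secret data. Their security depends on reasoning about all the threads together. Per-thread CVDNI forbids such reasoning, because each thread must tolerate arbitrary changes to the secret variables that it has not locked. We now show that this tolerance is enough for a compiler to do without consensus.

### 5.1 Source language and locking discipline

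We follow the setting of [21]. Memory consists of finitely many locks and a finite set $\mathit{Var}$ of variables, each with at least two possible values. A variable is classified Low or High according to the values of its *control variables*. Control variables and locks are always Low.

Each variable is either *ungoverned* or governed by one lock, for writing only or for both reading and writing. We require a variable and its control variables to be governed alike. This is required of governed variables in [21], and we extend it to ungoverned ones.

A thread's private state records the set $K$ of locks that it has acquired, which is initially empty. The variables governed by these locks are *held*. A held variable is *hidden* if it is also governed for reading. A step may inspect all held variables, and then does one of the following:

- acquires a lock, retrying if it is taken, or releases a lock in $K$;
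- loads an unheld variable that is not governed for reading;
- stores to a held or ungoverned variable;
- emits or skips.

The instruction and its address may depend on secrets. Secret branches, secret loop guards and secret indices into finite arrays are therefore all expressible.

A location is *observable* under $K$ if it is a control variable, or if it is Low and not hidden. Write $m\approx_K m'$ when the two memories agree on all observable locations. The inputs are the initial memories in which all locks are free. As in [21], the attacker reads memory.

**Definition 12 (Per-thread CVDNI [18, 21]).** A thread with initial state $t_0$ is *CVDNI-secure* if, for all $m_0\approx_\emptyset m_0'$, some symmetric relation $\mathcal B$ relates $\langle t_0,m_0\rangle$ to $\langle t_0,m_0'\rangle$ and satisfies the following whenever it relates $\langle t,m\rangle$ to $\langle t',m'\rangle$:

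- **(B1)** $t$ and $t'$ have the same lock set $K$, and $m\approx_K m'$;
- **(B2)** the configurations reached by one step on each side are related;
- **(B3)** the configurations remain related under any change to unheld variables and locks in the two memories that maintains $\approx_K$.

This is the property com-secure of [21], with the mode state determined by $K$.

### 5.2 The compiler

Call an ungoverned variable *sealed* if it is High in every memory, and *exposed* otherwise. All variables except the sealed ones stay in place.

A sealed variable becomes a timestamped register in the style of Vitányi and Awerbuch [25], with one High cell for each thread.

- A *read* loads all $n$ cells and returns the value with the greatest pair (timestamp, owner).
- A *conditional write* loads all $n$ cells and then stores to the thread's own cell. If enabled, it stores the new value with a timestamp one greater than any it saw. If disabled, it stores back the cell's old contents.

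Call a source instruction *direct* if it is a lock operation or a store to an exposed variable. Each source step compiles to the following round, with a fence after every store.

1. Load all held variables. These and the private state determine the source instruction.
2. If the instruction is direct, execute it and end the round.
3. Otherwise perform a *sweep*, visiting variables in a fixed order:
   - read every unheld variable that is not governed for reading;
   - compute the source step from the values read;
   - store to every held variable its new, possibly unchanged, value;
   - conditionally write every sealed variable;
   - emit the step's event or $\bot$.

The only data-dependent choice of access is in stage 2. We prove that CVDNI forces this choice to be public.

### 5.3 Compiled programs are secure and constant-time

**Theorem 13 (Per-thread CVDNI needs no consensus).** *Let every thread of $P$ be CVDNI-secure. The compiled program is a translation of $P$ under both SC and TSO. It uses $O(n\,|\mathit{Var}|)$ instructions per source step, and no synchronisation other than fences and the lock operations of $P$.*

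*It is constant-time for $\approx_\emptyset$. Moreover, under every schedule, two runs from $\approx_\emptyset$-related memories agree at every moment on all locks, all control variables, and all Low variables that no thread has hidden.*

## 6 Related work

The closest work is the compiler of Sison and Murray [21, 22], built on the refinement theory of Murray et al. [18]. Their theory permits secret branches to be padded by hand, but their compiler theorem excludes such branches. Theorem 13 covers them on a more demanding machine, although it performs no optimisation and is not mechanised. Barthe et al. [8] compile multithreaded programs securely with the cooperation of the scheduler, which we do not assume.

For sequential code, compilers have been shown to preserve constant time [7] and noninterference [19]. Other tools establish constant time by linearising control flow and addresses [17, 9]. Our sweep uses that idea, and Theorem 10 shows what it costs to apply it to arbitrary concurrent programs. Running several inputs in lockstep is familiar from product-program verification [2]. We use it instead to build a distributed protocol.

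Mantel et al. [16] show that security under one memory model does not imply security under another, and give a transformation that enforces their security condition. There are also logics for proving security directly on weak memory [23, 26]. Theorem 5 differs in ruling out every translation of a fixed program. Known lower bounds for concurrent objects on weak memory [5, 10] can be met by either fences or atomic instructions, whereas ours cannot be met by fences.

Strong linearizability [13] preserves hyperproperties against schedulers that see the execution [4], and has its own connections to agreement [3]. It does not give the preservation studied here, because the matching source schedule may depend on the secret. The insecure translation in Section 2 has fixed linearization points, for example. Attiya et al. [6] study what one process can learn about another's operations through an implementation. Vassantlal et al. [24] construct a wait-free oblivious RAM. Neither addresses the preservation of a client program's noninterference.

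We take valency arguments from [12, 15], the consensus hierarchy from [14], and the two shared-memory constructions from [11, 25]. To our knowledge, the equivalence between consensus and noninterference-preserving compilation is new.

## 7 Conclusion

We have characterised the machines on which all concurrent programs can be compiled to non-blocking, constant-time code without losing noninterference: they are the machines that solve consensus. Even without a side channel, store buffers make loads, stores and fences insufficient. Per-thread CVDNI avoids both limits, so compositional verification also reduces what a compiler needs from the hardware.

Our results concern deterministic code without speculative execution, and we have not tried to minimise overhead. One case also remains open. A constant-time compiler that is given a single two-level policy needs more than loads and stores, by Lemma 4, and consensus number $n$ is enough. We do not know its exact requirement for load/store programs with three or more threads.

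## A Proofs for store-buffer machines

**Proof of Lemma 4.** Call the execution of $Q$ with secret $h$ *run $h$*. A fair schedule has a fair witness. So under a fair schedule, each run emits exactly one `ans` and one `pub`, and these carry the same bit. By weak security, that bit is the same in both runs.

For a finite schedule $\rho$, let $V(\rho)$ be the nonempty set of bits published under fair extensions of $\rho$. It can be computed from either run, and $V(\rho)=V(\rho0)\cup V(\rho1)$. Call $\rho$ *bivalent* if $V(\rho)=\{0,1\}$. We use two facts.

- **(F1)** If thread $h$ has emitted `ans(b)` in run $h$ under $\rho$, then $V(\rho)=\{b\}$.
- **(F2)** If thread $h$ is live, it emits `ans` in run $h$, because the witness takes it past line 3.

*The empty schedule is bivalent.* Schedule only thread $i$ in run $i$. The other thread emits no `start`, so it takes no step in the witness. Thread $i$ therefore emits `ans(i)`, and (F1) shows that $i$ is a possible published bit. This holds for both values of $i$.

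*There is a critical schedule.* Suppose every bivalent schedule had a bivalent extension by one letter. Then some infinite schedule would have only bivalent prefixes. Some thread $i$ is live in it, and (F2) and (F1) give a contradiction in run $i$. So there is a bivalent $\rho$ for which $V(\rho0)$ and $V(\rho1)$ are distinct singletons.

*The pending instructions.* Fix $h$ and put $g=1-h$. In run $h$ after $\rho$, let $\alpha$ be the next instruction of thread $h$, and $\beta$ that of thread $g$.

Suppose $\rho hg$ and $\rho gh$ led to the same configuration with the same set of emitted events. Then

$$V(\rho h)=V(\rho hg)=V(\rho gh)=V(\rho g),$$

which is false. So $\alpha$ and $\beta$ do not commute. They must access the same cell, and at least one must be a store.

Suppose $\alpha$ is a store. Then $\beta$ is either a load or a store that $\alpha$ overwrites. After $\rho h$ and after $\rho gh$, the memory and the state of thread $h$ are therefore the same. Thread $h$ has not yet emitted `ans`, because $\rho$ is bivalent.

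Now schedule thread $h$ alone from these two points. By (F2) it emits `ans`, and it emits the same bit in both cases. By (F1), that bit lies in both $V(\rho h)$ and $V(\rho g)$, a contradiction.

Hence $\alpha$ is a load and $\beta$ is a store. Taking $h=0$ and $h=1$ in turn, with the same $\rho$, proves the lemma. ∎

**Proof of Theorem 5.** We saw in Section 2 that Race is secure. Suppose $Q$ is a weakly secure TSO translation that uses only loads, stores and fences.

Define an SC program $Q'$ in which each thread keeps its buffer in its private state. The odd-numbered steps of thread $i$ do what $e_i$ does in $Q$, and its even-numbered steps do what $f_i$ does. The buffer is empty before every odd-numbered step. So an odd-numbered step never writes shared memory, and an even-numbered step never reads it.

Given an SC schedule, replace the occurrences of each $i$ alternately by $e_i$ and $f_i$. Under the resulting TSO schedule, $Q$ has the same trace and the same live threads as $Q'$. Hence $Q'$ is a weakly secure SC translation of Race.

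After any finite schedule, the parity of thread 0's next step is the same for both secrets. That step cannot be a load for one secret and a store for the other. This contradicts Lemma 4. ∎

**Proof of Proposition 6.** The buffers stay empty. Given a TSO schedule, delete every $f_i$ and replace each $e_i$ by $i$. The result is a witness for every input. The target trace is the source trace with $\bot$ inserted at the flush positions, and these positions do not depend on the input. ∎

## B Proofs for the consensus lower bound

Write $s_j$ for the store at line 2 of thread $j$ in Array$_n$, and $\ell_i$ for the load at line 3 of thread $i$.

**Proof of Lemma 7.** Only $u$ and $v$ store to `T[0]`, and $z$ is the last of them to do so. If $j=z$, then $\ell_i$ follows $s_j$ exactly when it returns $z$. If $j\ne z$, then $j$ is the first of two writers, and $\ell_i$ follows $s_j$ exactly when it returns a nonzero value.

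The position at which each line executes depends only on the schedule. Hence the time of the `A` event depends only on the schedule, and its value depends only on the schedule and $u$. The same holds for `B` and $v$. ∎

**Proof of Lemma 8.** Let $Q$ be the translation. If its target is TSO, restrict attention to schedules made of blocks $e_if_i$, and treat each block as one step. This gives an SC translation with the same properties, so we may assume SC.

*The product simulation.* We simulate $n^2$ copies of $Q$, one for each input $(u,v)$. Each cell holds a tuple with one component per copy. Each synchronisation object is shared by all copies. Process $i$ keeps the $n^2$ private states of thread $i$ and advances all of them by one step at a time.

Suppose the simulation so far represents the $n^2$ runs of $Q$ under one finite schedule. Extend that schedule by $i$. Since $Q$ is oblivious, one of the following holds in all copies simultaneously.

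- The next instruction loads the same cell.
- It stores to the same cell.
- It applies the same operation to the same object.
- It accesses nothing shared.

In the first two cases, one load or store of a tuple performs the step for every copy. In the third case, the object has the same state in every copy, because it began in the same state and has received the same operations. One operation therefore serves all copies. By induction, the simulation always represents the runs under a common schedule.

*The protocol.* Process $i$ proceeds as follows.

1. It writes its proposal to a cell of its own.
2. It simulates thread $i$ until that thread has emitted `ans` in every copy. Let $r_i^{uv}$ be the answer in copy $(u,v)$.
3. It computes $S_i=\{j: r_i^{jj}=j\}$.
4. For each pair $j<k$ in $S_i$, it counts one *loss* against the thread $r_i^{jk}$.
5. It finds the member of $S_i$ with the fewest losses, breaking ties by least index, and decides that member's proposal.

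*Termination.* If process $i$ remained at stage 2 while taking infinitely many steps, thread $i$ would be live in the simulated schedule. Every copy's witness would then take it past line 4, a contradiction.

*Relating the copies.* Take any finite execution of the protocol, and extend its simulated schedule to a fair schedule $\tau$. For each $(u,v)$, choose a witness $\sigma_{uv}$ for $\tau$. Define $r_i^{uv}$ and $S_i$ for every $i$ from the runs under $\tau$. These agree with the values that any process has already obtained. We claim that

$$\text{for } j\in\{u,v\}:\qquad s_j \text{ precedes } \ell_i \text{ in } \sigma_{uv}\iff j\in S_i. \tag{$*$}$$

By Lemma 7, the `A` event of copy $(u,v)$ carries $\{i: s_u\text{ precedes }\ell_i\text{ in }\sigma_{uv}\}$. The `A` event of copy $(u,u)$ carries $\{i:r_i^{uu}=u\}$. Weak security for $A$ makes these sets equal, which proves $(*)$ for $j=u$. Comparing the `B` events of copies $(u,v)$ and $(v,v)$ proves it for $j=v$.

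*Agreement.* For each pair $j<k$, say that whichever of $j$ and $k$ stores first in $\sigma_{jk}$ *beats* the other. This defines one tournament on $\{1,\dots,n\}$, independent of $i$. Let $L(j)$ be the number of threads that beat $j$. Let $j^*$ be the least index that minimises $L$.

Fix a deciding process $i$. The set $S_i$ is nonempty, since $s_i$ precedes $\ell_i$ and so $i\in S_i$. There are two kinds of pair to consider.

- Suppose $j\in S_i$ and $k\notin S_i$. By $(*)$, the witness for this pair has $s_j$ before $\ell_i$ before $s_k$. So $j$ beats $k$.
- Suppose $j<k$ are both in $S_i$. By $(*)$, both stores precede $\ell_i$ in $\sigma_{jk}$. No other thread stores to `T[0]` in that copy, so $r_i^{jk}$ is the later writer, which is the loser.

Thus, for each $j\in S_i$, stage 4 counts exactly $L(j)$ losses, and $L(j)\le|S_i|-1$. For each $k\notin S_i$ we have $L(k)\ge|S_i|$. Every minimiser of $L$ therefore lies in $S_i$, and process $i$ selects $j^*$.

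*Validity.* If $j\in S_i$, then in $\sigma_{jj}$ the `start` of thread $j$ precedes the `ans` of thread $i$. The simulated run has the same order of events. So process $j$ began its simulation, and hence wrote its proposal, before process $i$ finished stage 2. ∎

**Proof of Corollary 11.** Use the same protocol. A swap in every copy is one swap of a tuple. A fetch-and-add in every copy is one componentwise fetch-and-add.

The resulting protocol updates cells only by the identity, by constant functions and by translations. Any two such functions commute, or one overwrites the other. The protocol solves consensus for $n\ge3$ processes, contradicting (H2). ∎

## C Proof for the general compiler

**Proof of Lemma 9.** On TSO a fence follows each store, so a thread does nothing between issuing a store and flushing it. We regard the store as occurring at its flush, which makes the run sequentially consistent. A live thread is never stuck at a fence.

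*Control does not depend on the input.* Call the source private states, the requests, their results and the field `mem` *data*. Call everything else *control*. This includes the program counters, the indices, `p`, `done`, `Cnt`, the buffered addresses and the whole implementation of `Head`.

In Figure 3, no control value, branch condition, address or argument to `Head` is computed from data. By induction on the schedule, control is the same for all inputs at every position. The compiled program is therefore oblivious.

Fix a target schedule $\tau$. The operations on `Head` execute identically for all inputs, so we may fix one choice of their linearization points for all inputs.

*The chain of records.* Record names are never reused. A successful compare-and-swap therefore replaces the very record from which its own record was computed. The installed records form a chain. Along the chain, the requests of each thread are applied in order, at most once each, and only after they have been announced.

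Let $\sigma$ list the owners of these requests in their order of application. Since $\sigma$ is determined by control, it does not depend on the input.

*Each round applies its request.* We show by induction on $k$ that the record read at line 10 of thread $i$'s round $k$ has `done[i]` $=k$.

`Head` changes between lines 3 and 9 of each attempt, either through that attempt or through another thread. Consider a change during the second attempt. It replaces a record that was installed no earlier than the change during the first attempt.

The thread making the later change read that record after it was installed, and so after `Cnt[i]` became $k$. The record it read has `done[i]` equal to $k-1$ or $k$, by induction. The record it installs therefore has `done[i]` $=k$. Later records keep this value, and the same `res[i]`, until thread $i$ begins its next round.

It follows by induction along $\sigma$ that each record's `mem` is the source's shared state after the corresponding prefix of $\sigma$. It also follows that, in round $k$, the variable `t` holds the source state of thread $i$ before its $k$-th step.

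*Security.* Line 11 of thread $i$'s round $k$ emits the entry of the source trace at the $k$-th occurrence of $i$ in $\sigma$. All other target steps emit nothing. Neither $\sigma$ nor the positions of these emissions depend on the input. So whenever two inputs give the same source views under $\sigma$, they give the same target views under $\tau$.

*Translation.* Assign a time to each step of $\sigma$ as follows.

- A step that emits no event gets the time at which its request was installed, with ties broken as in $\sigma$.
- A step that emits an event gets the time of its line 11. If that line is never executed, the step is the last of its thread, and we drop it.

Sort the steps by time. The order within each thread is unchanged, since a request is installed before line 11 of its round and the next request is announced afterwards. The steps that moved do not access shared state, so every step keeps its result. The events now occur in the same order as in the target run.

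Since `Head` is wait-free, a live thread completes infinitely many rounds. The sorted schedule is therefore a witness. ∎

## D Proof for the CVDNI compiler

**Proof of Theorem 13.** As in Appendix C, a store on TSO takes effect at its flush. The instruction count is immediate from the definition of a round.

*Sealed variables are linearizable.* Disabled writes change nothing, so we may ignore them. Tag each enabled write with its pair (timestamp, owner), and each read with the tag that it returns. Order the operations by tag. Among operations with equal tags, put the write first and the reads in order of their start.

The tag in each cell never decreases. So if one operation ends before another begins, the second has a tag at least as large, and strictly larger if it is a write. The order therefore respects real time, and each read returns the latest preceding write or the initial value.

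*Translation.* A thread writes only its own held variables, exposed variables, and its own cells for sealed variables. No other thread can therefore change a variable that it holds. Consequently, the values loaded at stage 1 remain current until the thread itself changes them, and storing back an unchanged value has no effect.

Place each source step at the instant within its round at which its real access or emission takes effect. For a sealed variable, use the linearization point, and for a skip use the end of the round. This order is a source run with the same events. Rounds have bounded length, so it is a witness.

*The invariant.* Consider two runs under the same schedule, from $\approx_\emptyset$-related memories. Fix a relation $\mathcal B$ for each thread as in Definition 12.

Let $g$ and $g'$ denote valuations of a thread's held variables. Write $(t,g)\sim(t',g')$ if $\mathcal B$ relates $t$ and $t'$ under some *completion* of $g$ and $g'$ to full memories. By (B3), it then relates them under every completion that satisfies $\approx_K$. Since a variable and its control variables are governed alike, any completion with identical unheld parts satisfies $\approx_K$.

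We prove the following by induction on the schedule.

- **(I1)** In both runs, each thread is at the same point of its round and has the same lock set. It has made the same accesses at the same positions.
- **(I2)** The two memories agree on all locks, all control variables, and all Low variables that no thread has hidden.
- **(I3)** At the start of each round, the thread's private states and held values satisfy $(t,g)\sim(t',g')$.

These hold initially, and (I1) and (I2) give the remaining claims of the theorem. Consider a round of thread $i$ with lock set $K$. The accesses of stage 1 depend only on $K$.

At any moment, define the *adjusted memories* from the two actual memories by making two changes. Give each sealed variable a common arbitrary value. Then overwrite each variable hidden by another thread, in the second memory, with its value in the first. By (I2), this alters no control variable, and the adjusted memories satisfy $\approx_K$.

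*Direct instructions are public.* Suppose the source instruction is direct in one run. Choose a completion with identical unheld parts, in which this instruction changes an observable location:

- For an acquisition, make the lock free.
- For a release, make the lock taken.
- For a store of $c$ to an exposed variable $x$, make $x$ Low and different from $c$.

The last choice is possible because the control variables of $x$ are ungoverned. If $x$ is itself a control variable, it is always Low. Otherwise its value does not affect its classification.

In each case the location is still observable after the step. By (B2) and (B1), the other run's step must make the same change, and only the identical instruction does so. That instruction is determined by the private state and the held values, so it does not depend on our choice of completion. Hence either both runs execute the same direct instruction, or both perform a sweep.

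*A direct instruction preserves the invariant.* It takes effect at the same moment in both runs. By (I3) and (B3), the source configurations with the adjusted memories at that moment are related. By (B2), so are their successors.

The instruction touches no variable affected by the adjustment. A successful acquisition takes a free lock, so the newly held variables were not affected either. The successors therefore have the actual held values, which gives (I3). Applying (B1) to them gives (I2).

*A sweep preserves the invariant.* Its accesses depend only on $K$ and $i$, which gives (I1).

For (I3), we need a completion satisfying $\approx_K$ in which each run's source load, if it has one, returns the value that its sweep obtained. There are three cases.

- Both runs load the same unsealed variable. The sweeps read it at the same moment, and it is not governed for reading. Take the adjusted memories at that moment.
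- Both runs load the same sealed variable. Take unheld parts that are identical except at that variable, where they hold the two values read. This satisfies $\approx_K$ because the variable is always High.
- The runs load different variables, or at most one of them loads. Take identical unheld parts containing the values read.

From this completion, the source steps produce exactly the private states and held values computed by the sweeps. Call the new held values $g_1$ and $g_1'$. Then (B2) gives (I3) for the next round.

It remains to check (I2) while the held variables are being written back. By (B1), both $(g,g')$ and $(g_1,g_1')$ agree on their observable variables. Each run changes at most one held variable.

If both runs change the same variable, they do so at the same moment. The pair then passes directly from $(g,g')$ to $(g_1,g_1')$.

Otherwise, each variable is changed by at most one run. Control variables agree both before and after, so none of them changes, and the set of observable variables is constant. By the same reasoning, no observable variable changes. So the held variables satisfy (I2) throughout.

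These stores do not affect the value or classification of any unheld variable, and conditional writes touch only High cells. Hence (I2) holds for the whole memory, which completes the induction. ∎
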